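\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts,amssymb}
\renewcommand{\baselinestretch}{1.15}

\newcommand{\demo}{\noindent{\bf Proof: }}
\renewcommand{\qed}{\hfill$\square$\medskip}

\newtheorem{Proposition}{\bf Proposition}[section]
\newtheorem{Theorem}[Proposition]{\bf Theorem}
\newtheorem{Lemma}[Proposition]{\bf Lemma}
\newtheorem{Corollary}[Proposition]{\bf Corollary}
\newtheorem{Remark}[Proposition]{\bf Remark}
\newtheorem{Example}[Proposition]{\bf Example}

\newtheorem*{ThmIdeals}{\bf Theorem \ref{ideals}}
\newtheorem*{ThmModules}{\bf Theorem \ref{modules}}
\newtheorem*{ThmPrimes}{\bf Theorem \ref{primes}}
\newtheorem*{ThmTwo}{\bf Theorem \ref{two}}

\newcommand{\rt}{\mathrm{rt}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bx}{\mathbf{x}}
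\newcommand{\bff}{\mathbf{f}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Uniform Artin-Rees numbers beyond dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when one Artin-Rees number serves for all ideals. For an
ideal $\fa$ of a noetherian local ring $A$, this happens if and only if
$\dim A/\fa\leq 1$ or $\fa$ has finite length. We prove corresponding
results for modules and for the set of prime ideals. We also answer the
question on two-generated ideals left open by Giral and
Planas-Vilanova. The answer is negative in general and positive for
reduced surfaces, and we characterize the excellent rings over which it
is positive for every pair of modules.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a commutative noetherian ring and let $N\subset M$ be
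finitely generated $A$-modules. The {\em Artin-Rees number} $s(N,M;I)$
of an ideal $I$ is the least integer $s\geq 0$ such that
\[
I^{n}M\cap N=I^{n-s}(I^{s}M\cap N)\quad\mbox{for all }n\geq s.
\]
An integer which bounds $s(N,M;I)$ as $I$ runs through a given set of
ideals is a {\em uniform Artin-Rees number} for the pair $N\subset M$
and that set. Its existence is known as the {\em strong} uniform
Artin-Rees property. The {\em weak} property asks only for an integer
$s$, independent of $I$, with $I^{n}M\cap N\subset I^{n-s}N$.

These questions go back to Eisenbud and Hochster \cite{eh}, who asked
for uniformity over the maximal ideals. For excellent rings this was
proved by O'Carroll \cite{ocarroll1} in the weak form and by Duncan and
O'Carroll \cite{do} in the strong form. Huneke \cite{huneke} proved the
weak property for the set of all ideals in large classes of rings, and
Ma, McDonald, R.G. and Schwede \cite{mmrs} have recently extended it to
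all quasi-excellent rings of finite dimension. Much less has been known
about the strong property. It holds for principal ideals, by O'Carroll
\cite{ocarroll2}. It holds for all ideals if $A$ is excellent and
$\dim M/N\leq 1$, by Planas-Vilanova \cite{planas}. In the other
direction there are particular counterexamples: one of Wang \cite{wang}
with three-generated ideals, two of Striuli \cite{striuli} in rings of
dimension two, and one of O'Carroll and Planas-Vilanova \cite{op} with
prime ideals.

We show that the theorem of Planas-Vilanova has a converse. For ideals,
the statement needs no hypothesis on the local ring.

\begin{ThmIdeals}
Let $A$ be a noetherian local ring and let $\fa$ be an ideal of $A$.
The following conditions are equivalent:
\begin{itemize}
\item[$(i)$] $\fa\subset A$ has a uniform Artin-Rees number for the set
of all ideals.
\item[$(ii)$] $\fa\subset A$ has a uniform Artin-Rees number for the
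set of three-generated ideals.
\item[$(iii)$] $\dim A/\fa\leq 1$, or $\fa$ has finite length.
\end{itemize}
\end{ThmIdeals}

For modules, a uniform number exists only if the intersections
$I^{n}M\cap N$ are eventually computed in a submodule $N_{1}$ with
$\dim N_{1}/N\leq 1$.

\begin{ThmModules}
Let $A$ be an excellent local ring or a finitely generated algebra over
a field. Let $N\subset M$ be finitely generated $A$-modules and let
$N_{1}/N$ be the largest submodule of $M/N$ of dimension at most one.
The following conditions are equivalent:
\begin{itemize}
\item[$(i)$] $N\subset M$ has a uniform Artin-Rees number for the set
of all ideals.
\item[$(ii)$] There is $t\geq 1$ such that $I^{n}M\cap N=I^{n}N_{1}\cap
N$ for all ideals $I$ and all $n\geq t$.
\end{itemize}
If $\dim A/\fp\geq 2$ for all $\fp\in\Ass(M)$, they are also equivalent
to:
\begin{itemize}
\item[$(iii)$] $N_{1}$ is a direct summand of $M$.
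\end{itemize}
\end{ThmModules}

It was known that relation types are unbounded in dimension two or more
(\cite{planas}, Theorem~3). This does not suffice for the two theorems
above, because an equation of high degree on $M/N$ contributes to the
Artin-Rees number only if it does not lift to $M$. Our main task is to
produce equations which do not lift, for an arbitrary pair. The same
threshold appears for prime ideals.

\begin{ThmPrimes}
Let $A$ be a Cohen-Macaulay domain, finitely generated over an
algebraically closed field, and let $\fa\neq 0$ be an ideal. Then
$\fa\subset A$ has a uniform Artin-Rees number for the set of prime
ideals if and only if $\dim A/\fa\leq 1$.
\end{ThmPrimes}

Between O'Carroll's theorem for one generator and Wang's example with
three lies the case of two generators. Giral and Planas-Vilanova
singled it out in \cite{gp} and proved a version modulo the maximal
ideal. Namely, if $(A,\fm)$ is local with infinite residue field, if
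$A/\fa$ has finite integral degree $d$, and if $I$ is two-generated and
$A/\fa$-regular, then $I^{n}\cap\fa=I^{n-d}(I^{d}\cap\fa)+\fm
I^{n}\cap\fa$ for $n\geq d$ (\cite{gp}, Theorem~8.6). We show that the
last summand cannot be removed, even if $d$ is replaced by a larger
constant: in $k\lbrack\!\lbrack a,b,z\rbrack\!\rbrack$, the ideal
$(a^{n+1},a^{n}b+zb^{n})$ has Artin-Rees number at least $n$ with
respect to $\fa=(z^{2})$ (Example~\ref{double}). Two generators do,
however, behave better than three.

\begin{ThmTwo}
Let $A$ be an excellent ring. The following conditions are equivalent:
\begin{itemize}
\item[$(i)$] Every pair of finitely generated $A$-modules has a uniform
Artin-Rees number for the set of two-generated ideals.
\item[$(ii)$] For every finitely generated $A$-module $Q$, the relation
type $\rt(I;Q)$ is bounded on the set of two-generated ideals.
\item[$(iii)$] $\dim A\leq 2$, and $A_{\fp}$ is a field for every prime
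$\fp$ with $\dim A/\fp=2$.
\end{itemize}
\end{ThmTwo}

The closest earlier result in the positive direction is Wang's bound
for the relation type of parameter ideals in two-dimensional local
rings \cite{wang}. Our positive result holds in every dimension,
provided that the non-normal locus of $A/\fa$ has dimension at most one
(Theorem~\ref{rttwo}). This bound on the dimension is sharp even for
integral hypersurfaces (Example~\ref{threefold}). A similar threshold,
for parameter ideals and the non-Cohen-Macaulay locus, was found by
Aberbach, Ghezzi and H\`a \cite{agh}. When $A$ is an excellent domain
and $\dim A/\fa\leq 2$, we also decide the two-generator question for
each individual $\fa$ (Theorem~\ref{twoideals}). We do not have such a
criterion when $\dim A/\fa\geq 3$.

Section~\ref{equations} translates Artin-Rees numbers into equations of
Rees modules. Section~\ref{indet} contains the main tool: in dimension
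at least two, monomials in high powers of two parameters can play the
role of any number of indeterminates, up to a prescribed degree and a
prescribed power of the maximal ideal. In Section~\ref{all} we apply it
to deformations of Wang's ideals and prove Theorems~\ref{ideals} and
\ref{modules}. Section~\ref{spec} deals with prime ideals. In
Section~\ref{rtsec} we bound the relation type of two-generated ideals,
and in Section~\ref{twosec} we prove Theorem~\ref{two} and give the
examples.

Throughout, rings are commutative and noetherian, and $\wh{\;\;}$
denotes completion at the maximal ideal of a local ring. For a finitely
generated module $T$, we write $D(T)$ for its largest submodule of
dimension at most one. Thus $D(T)=0$ means that $\dim A/\fp\geq 2$ for
all $\fp\in\Ass(T)$, and $D(T/D(T))=0$. Uniform Artin-Rees numbers will
always be taken positive.

\section{Artin-Rees numbers and equations}\label{equations}

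Let $\bx=x_{1},\ldots,x_{\mu}$ generate an ideal $I$ of $A$, let
$\bX=X_{1},\ldots,X_{\mu}$ be indeterminates and let $T$ be an
$A$-module. Put $T[\bX]=T\otimes A[\bX]$ and
\[
Z_{n}(\bx;T)=\{F\in T[\bX]_{n}\mid F(\bx)=0\},\qquad
Z(\bx;T)=\bigoplus_{n\geq 0}Z_{n}(\bx;T).
\]
These are the equations of the Rees module $\oplus_{n}I^{n}T$. The {\em
relation type} $\rt(I;T)$ is the least $r\geq 1$ such that the
$A[\bX]$-module $Z(\bx;T)$ is generated in degrees at most $r$. It does
not depend on the generators of $I$ (see \cite{planas}). For two
generators $x,y$, with indeterminates $X,Y$, and for $n\geq 1$, let
\[
W_{n}(x,y;T)=(xI^{n-1}T:_{T}y^{n}).
\]
This is the set of coefficients of $Y^{n}$ in the elements of
$Z_{n}(x,y;T)$.

\begin{Lemma}\label{lift}
Let $N\subset M$ be $A$-modules, let $\pi:M\to Q=M/N$ be the projection
and let $n\geq s\geq 0$. The following conditions are equivalent:
\begin{itemize}
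\item[$(i)$] $I^{n}M\cap N=I^{n-s}(I^{s}M\cap N)$.
\item[$(ii)$] $Z_{n}(\bx;Q)=\pi Z_{n}(\bx;M)+A[\bX]_{n-s}Z_{s}(\bx;Q)$.
\end{itemize}
If $\bx=x,y$ and $s\geq 1$, they imply that
\begin{equation}\label{W}
W_{n}(x,y;Q)=\pi W_{n}(x,y;M)+W_{s}(x,y;Q).
\end{equation}
\end{Lemma}

\demo Let $K_{n}=\{F\in M[\bX]_{n}\mid F(\bx)\in N\}$. Evaluation at
$\bx$ maps $K_{n}$ onto $I^{n}M\cap N$, with kernel $Z_{n}(\bx;M)$. So
$(i)$ means that $K_{n}=Z_{n}(\bx;M)+A[\bX]_{n-s}K_{s}$. Both sides
contain $N[\bX]_{n}$, and modulo $N[\bX]_{n}$ this equality is $(ii)$.
Taking coefficients of $Y^{n}$ gives (\ref{W}). \qed

The lemma contains the known inequalities (\cite{gp}, Proposition~3.3)
\begin{equation}\label{srt}
s(N,M;I)\leq\rt(I;M/N)\leq\max\{\rt(I;M),s(N,M;I)\}.
\end{equation}
Note also that equality $(i)$ can be checked after localizing and
completing at the maximal ideals. A uniform number for all ideals, or
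for all $\mu$-generated ideals, remains one in every localization. We
will use the following theorem.

\begin{Theorem}\label{dimone} {\rm (\cite{planas}, Theorems 1 and 3)}
Let $A$ be an excellent ring and let $Q$ be a finitely generated
$A$-module of dimension at most one. Then $\rt(I;Q)$ is bounded
independently of the ideal $I$. In particular, every pair $N\subset M$
of finitely generated modules with $\dim M/N\leq 1$ has a uniform
Artin-Rees number for the set of all ideals.
\end{Theorem}

By completion, the same holds over any noetherian local ring.

\section{Parameters as indeterminates}\label{indet}

In this section $(A,\fm)$ is a local ring. Let $T\neq 0$ be a finitely
generated $\wh{A}$-module with $D(T)=0$. We call a pair $a,b\in\fm$
{\em admissible for} $T$ if it generates an ideal of height two in
$\wh{A}/P$ for every $P\in\Ass(T)$.

Suppose that $b\in\fm$ is $T$-regular. For $P\in\Ass(T)$, the minimal
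primes of $P+b\wh{A}$ have height one over $P$. Hence they are not
maximal, and neither are their contractions to $A$. Every $a\in\fm$
outside these finitely many primes gives an admissible pair. In
particular, by prime avoidance, one can choose a single $a$ for
finitely many given $T$ and $b$.

\begin{Lemma}\label{hull}
Let $a,b$ be admissible for $T$. Then $T$ is contained in a finitely
generated $\wh{A}$-module $T'$ such that:
\begin{itemize}
\item[(1)] $a^{p},b^{q}$ is a $T'$-regular sequence, in either order,
for all $p,q\geq 1$.
\item[(2)] For every $L\geq 1$ there is $K\geq 1$ with
$\fm^{K}T'\cap T\subset\fm^{L}T$.
\end{itemize}
\end{Lemma}

\demo Set $\fb=(a,b)\wh{A}$. Grothendieck's finiteness theorem
(\cite{bs}, 9.5.2) says that, over a quotient of a regular ring,
$H^{i}_{\fb}(T)$ is finitely generated for all $i$ smaller than
\[
\inf\{{\rm depth}\,T_{P}+{\rm ht}((\fb+P)/P)\mid P\mbox{ prime},\
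P\not\supset\fb\}.
\]
This number is at least two. Indeed, if $P\in\Ass(T)$ the height is
two, and otherwise both terms are positive. Thus $H^{1}_{\fb}(T)$ is
finitely generated. Moreover $H^{0}_{\fb}(T)=0$. The ideal transform
$T'=\varinjlim{\rm Hom}(\fb^{j},T)$ fits in an exact sequence $0\to
T\to T'\to H^{1}_{\fb}(T)\to 0$ and satisfies
$H^{0}_{\fb}(T')=H^{1}_{\fb}(T')=0$ (\cite{bs}, Section~2.2). So $T'$
is finitely generated and $\fb$ has grade two on $T'$, which gives (1).
Part (2) is the Artin-Rees Lemma. \qed

The next lemma is Kronecker's substitution, followed by homogenization.

\begin{Lemma}\label{kronecker}
Let $\bff=f_{1},\ldots,f_{\mu}$ be polynomials in
$A[\bz]=A[z_{1},\ldots,z_{k}]$ and let $n\geq 1$. There is an integer
$E\geq 1$ with the following property. For all $a,b\in A$ there are
elements $\bx=x_{1},\ldots,x_{\mu}$ of $A$ such that, for every
$A$-module $T$ and every $G\in T[\bX]_{j}$ with $j\leq n$:
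\begin{itemize}
\item[(1)] $x_{i}\equiv b^{E}f_{i}(0)$ modulo $aA$.
\item[(2)] If $G(\bff)=0$ in $T[\bz]$, then $G(\bx)=0$.
\item[(3)] If $a,b$ is a $T$-regular sequence and $G(\bx)=0$, then all
coefficients of $G(\bff)$ lie in $(a,b)T$.
\end{itemize}
\end{Lemma}

\demo Let $e\geq 1$ bound the degrees of the $f_{i}$. Put
$\delta=ne+1$, $E=e\delta^{k-1}$ and
$\omega(\beta)=\beta_{1}+\beta_{2}\delta+\ldots+\beta_{k}\delta^{k-1}$
for $\beta\in\mathbb{N}^{k}$. If $j\leq n$, then on the set
$|\beta|\leq je$ the function $\omega$ is injective, takes values in
$[0,jE]$ and vanishes only at $0$. For $g=\sum t_{\beta}\bz^{\beta}\in
T[\bz]$ of degree at most $je$, define
\[
g^{(j)}=\sum t_{\beta}\,a^{\omega(\beta)}b^{jE-\omega(\beta)}\in T,
\]
and set $x_{i}=f_{i}^{(1)}$. Then (1) is clear. Since $\omega$ is
additive, $G(\bx)=G(\bff)^{(j)}$, which gives (2). Finally,
$G(\bff)^{(j)}$ is the value at $(a,b)$ of a binary form whose nonzero
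coefficients are those of $G(\bff)$. So (3) holds because regular
sequences are quasi-regular (\cite{matsumura}, Theorem~16.2). \qed

We can now draw a consequence from the existence of a uniform number.

\begin{Proposition}\label{special}
Let $N\subset M$ be finitely generated $A$-modules and let $s$ be a
uniform Artin-Rees number for the set of $\mu$-generated ideals. Let
$N'$ be a submodule of $\wh{M}$ containing $\wh{N}$ such that
$D(\wh{M}/N')=0$. Let $\bff=f_{1},\ldots,f_{\mu}\in A[\bz]$, and
suppose that the monomials of degree $s$ in $\bff$ are linearly
independent in $(A/\fm)[\bz]$. Set $J=(f_{1}(0),\ldots,f_{\mu}(0))$. If
$n\geq s$ and $F\in M[\bX]_{n}$ satisfies $F(\bff)\in N[\bz]$, then
\[
F(\bff(0))\in J^{n}N'+H^{0}_{\fm}(\wh{M}).
\]
\end{Proposition}

\demo Set $T=\wh{M}/N'$, which we may suppose nonzero, and
$H=H^{0}_{\fm}(\wh{M})$. Choose $b_{0}\in\fm$ regular on $T$ and on
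$\wh{M}/H$, and then $a_{0}$ such that $a_{0},b_{0}$ is admissible for
$T$. Fix $L\geq 1$ and take $T'$ and $K$ as in Lemma~\ref{hull}. Put
$N_{L}=N'+\fm^{L}\wh{M}$, $b=b_{0}^{K}$ and $a=a_{0}^{p}$, where $p\geq
K$. Let $E$ and $\bx$ be given by Lemma~\ref{kronecker}, and let
$I=(\bx)$.

We claim that $I^{s}M\cap N\subset I^{s}N_{L}$. Let $G\in M[\bX]_{s}$
with $G(\bx)\in N$, and let $\overline{G}$ be its image in
$T[\bX]\subset T'[\bX]$. Then $\overline{G}(\bx)=0$. By
Lemma~\ref{kronecker}(3), the coefficients of $\overline{G}(\bff)$ lie
in $(a,b)T'\cap T\subset\fm^{L}T$. Substitution of $\bff$ maps
$A[\bX]_{s}$ to a finite free module of polynomials of bounded degree.
This map is injective modulo $\fm$, so it has a left inverse. Tensoring
the left inverse with $T$, we see that the coefficients of
$\overline{G}$ lie in $\fm^{L}T$. Thus those of $G$ lie in $N_{L}$, and
the claim follows.

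By Lemma~\ref{kronecker}(2), applied to $M/N$, we have $F(\bx)\in N$.
Therefore
\[
F(\bx)\in I^{n}M\cap N=I^{n-s}(I^{s}M\cap N)\subset I^{n}N_{L}.
\]
Reducing modulo $a$ and using Lemma~\ref{kronecker}(1), we get
\[
b^{nE}F(\bff(0))\in b^{nE}J^{n}N_{L}+a_{0}^{p}\wh{M}.
\]
This holds for all $p\geq K$, and only the last summand depends on $p$.
By Krull's intersection theorem that summand can be omitted. Since $b$
is regular on $\wh{M}/H$, it follows that $F(\bff(0))\in
J^{n}N'+H+\fm^{L}\wh{M}$. As $L$ is arbitrary, a second application of
Krull's theorem finishes the proof. \qed

\section{Uniform Artin-Rees numbers for all ideals}\label{all}

Wang's example \cite{wang} rests on the monomials
$a^{n},a^{n-1}b,b^{n}$, whose first equation with a unit coefficient
has degree $n$. The polynomials used in this section are deformations
of these three monomials.

\begin{Theorem}\label{ideals}
Let $A$ be a noetherian local ring and let $\fa$ be an ideal of $A$.
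The following conditions are equivalent:
\begin{itemize}
\item[$(i)$] $\fa\subset A$ has a uniform Artin-Rees number for the set
of all ideals.
\item[$(ii)$] $\fa\subset A$ has a uniform Artin-Rees number for the
set of three-generated ideals.
\item[$(iii)$] $\dim A/\fa\leq 1$, or $\fa$ has finite length.
\end{itemize}
\end{Theorem}

\demo Let $\fm$ be the maximal ideal. If $\fa$ has finite length, then
$\fm^{s}\cap\fa=0$ for some $s$, and this $s$ is a uniform number.
Together with Theorem~\ref{dimone}, this proves $(iii)\Rightarrow(i)$.
The implication $(i)\Rightarrow(ii)$ is trivial.

Let $s$ be a uniform number for three-generated ideals and suppose that
$\dim A/\fa\geq 2$. Choose a prime $P\supset\fa\wh{A}$ with
$\dim\wh{A}/P\geq 2$. Given $u\in A$ and $y\in\fa$, consider
\[
f_{1}=u+z_{1},\qquad f_{2}=f_{1}z_{2},\qquad f_{3}=f_{1}z_{2}^{s+1}+y.
\]
Over $A/\fm$, the product $f_{1}^{i}f_{2}^{j}f_{3}^{l}$ has degree
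$j+(s+1)l$ in $z_{2}$. For $i+j+l=s$ these degrees are distinct, so the
products are linearly independent. The form
$F=X_{1}^{s}X_{3}-X_{2}^{s+1}$ satisfies
$F(\bff)=f_{1}^{s}y\in\fa[\bz]$, and $\bff(0)=(u,0,y)$. Apply
Proposition~\ref{special} with $N'=P\subset\fm\wh{A}$ and contract to
$A$. In the ring $B=A/H^{0}_{\fm}(A)$ we obtain
\begin{equation}\label{uy}
u^{s}y\in\fm(u,y)^{s+1}B\quad\mbox{for all }u\in B\mbox{ and }y\in\fa
B.
\end{equation}
Taking $u=y$ gives $y^{s+1}=0$. So, if $\fa B\neq 0$, there is $y\in\fa
B$ with $y\neq 0$ and $y^{2}=0$. Let $c\in\fm$ be $B$-regular and take
$u=c^{e}$, $e\geq 1$. By (\ref{uy}), $u^{s}y\in u^{s+1}B+\fm u^{s}y$.
Hence $y\in uB+\fm y$, and so $y\in c^{e}B$. This holds for all $e$,
which contradicts $y\neq 0$. Therefore $\fa\subset H^{0}_{\fm}(A)$.
\qed

\begin{Corollary}
Let $A$ be an excellent domain and let $\fa\neq 0$ be an ideal. Then
$\fa\subset A$ has a uniform Artin-Rees number for the set of all
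ideals, or for the set of three-generated ideals, if and only if $\dim
A/\fa\leq 1$.
\end{Corollary}

\demo If $\dim A/\fa\geq 2$, localize at a prime $\fm$ with
$\dim(A/\fa)_{\fm}\geq 2$. The ideal $\fa A_{\fm}$ is not of finite
length, so Theorem~\ref{ideals} applies. The converse is
Theorem~\ref{dimone}. \qed

We turn to modules. In the last step of the next proof, a condition on
ideals yields a splitting. This is in the spirit of Hochster's
comparison of cyclic purity with purity \cite{hochster}.

\begin{Theorem}\label{modules}
Let $A$ be an excellent local ring or a finitely generated algebra over
a field. Let $N\subset M$ be finitely generated $A$-modules and let
$N_{1}/N$ be the largest submodule of $M/N$ of dimension at most one.
The following conditions are equivalent:
\begin{itemize}
\item[$(i)$] $N\subset M$ has a uniform Artin-Rees number for the set
of all ideals.
\item[$(ii)$] There is $t\geq 1$ such that $I^{n}M\cap N=I^{n}N_{1}\cap
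N$ for all ideals $I$ and all $n\geq t$.
\end{itemize}
If $\dim A/\fp\geq 2$ for all $\fp\in\Ass(M)$, they are also equivalent
to:
\begin{itemize}
\item[$(iii)$] $N_{1}$ is a direct summand of $M$.
\end{itemize}
\end{Theorem}

\demo Let $\fp\subset\fm$ be primes of $A$, with $\fm$ maximal. By the
hypothesis on $A$, the completion of $(A/\fp)_{\fm}$ is reduced and
equidimensional, of dimension $\dim A/\fp$. Consequently
(\cite{matsumura}, Theorem~23.2), the condition $D(T)=0$ is preserved
when a module $T$ is localized and completed at a maximal ideal.

$(ii)\Rightarrow(i)$. By Theorem~\ref{dimone}, the pair $N\subset
N_{1}$ has a uniform number $s$, and we may take $s\geq t$. By $(ii)$,
$s$ is also a uniform number for $N\subset M$.

$(i)\Rightarrow(ii)$. Let $s$ be a uniform number. Only finitely many
maximal ideals are associated to $M$, so there is $t>s$ with
$\fm^{t}M_{\fm}\cap H^{0}_{\fm}(M_{\fm})=0$ for every maximal ideal
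$\fm$. Let $n\geq t$. It suffices to prove that $I^{n}M\cap N\subset
I^{n}N_{1}$ when $(A,\fm)$ is local and
$I=(y_{1},\ldots,y_{m})\subset\fm$.

Take indeterminates $z$, $c_{1},\ldots,c_{m}$, and $b_{\gamma}$ for
each $\gamma\in\mathbb{N}^{m}$ with $|\gamma|=n$. Put
$u_{i}=y_{i}+z^{n}c_{i}$. Then $u^{\gamma}-y^{\gamma}=z^{n}h_{\gamma}$
for some $h_{\gamma}\in A[z,c_{1},\ldots,c_{m}]$. Let $\bff$ be the
list of polynomials
\[
z,\qquad u_{i},\qquad v_{\gamma}=zb_{\gamma},\qquad
w_{\gamma}=z(b_{\gamma}^{n}-h_{\gamma}).
\]
Their constant terms generate $I$, and
\begin{equation}\label{ygamma}
y^{\gamma}=u^{\gamma}+z^{n-1}w_{\gamma}-v_{\gamma}^{n}.
\end{equation}
Use a lexicographic order in which the $b_{\gamma}$ are larger than the
other indeterminates. The leading term of $z^{i}u^{j}v^{p}w^{q}$, where
$j,p,q$ are multi-indices, is
\[
b^{p+nq}\,c^{j}\,z^{i+n|j|+|p|+|q|}.
\]
If $i+|j|+|p|+|q|=s$, all entries of $p$ are less than $n$, so this
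term determines $p$, $q$, $j$ and $i$. Hence the monomials of degree
$s$ in $\bff$ are linearly independent over $A/\fm$.

Let $\nu=\sum y^{\gamma}m_{\gamma}\in I^{n}M\cap N$. By (\ref{ygamma}),
the constant polynomial $\nu$ equals $F(\bff)$ for some $F\in
M[\bX]_{n}$. Proposition~\ref{special}, with $N'=\wh{N}_{1}$, gives
$\nu\in I^{n}\wh{N}_{1}+H^{0}_{\fm}(\wh{M})$. By faithful flatness,
$\nu=\nu'+\nu''$ with $\nu'\in I^{n}N_{1}$ and $\nu''\in
H^{0}_{\fm}(M)$. Since $\nu''\in I^{n}M\subset\fm^{t}M$, we have
$\nu''=0$.

$(iii)\Rightarrow(ii)$. If $N_{1}$ is a direct summand, then
$I^{n}M\cap N_{1}=I^{n}N_{1}$ for all $I$ and $n$.

$(ii)\Rightarrow(iii)$, assuming $D(M)=0$. Splitting can be checked at
the maximal ideals, so let $(A,\fm)$ be local and $M\neq 0$. Let
$m_{1},\ldots,m_{g}$ generate $M$ and let $\pi:M\to Q=M/N$ be the
projection. Let $(\alpha_{ij})$ be a $k\times g$ matrix whose rows
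generate the relations among the $\pi(m_{j})$. Set
\[
\nu_{i}=\sum_{j}\alpha_{ij}m_{j}\in N,\qquad f_{0}=1,\qquad
f_{j}=\sum_{i}\alpha_{ij}z_{i},\qquad F=X_{0}^{t-1}\sum_{j}m_{j}X_{j}.
\]
Then $F(\bff)=\sum\nu_{i}z_{i}\in N[\bz]$. Fix $L\geq 1$. Take a pair
$a_{0},b_{0}$ admissible for $\wh{M}$, take $K$ as in Lemma~\ref{hull},
and let $\bx$ be given by Lemma~\ref{kronecker} for $n=t$,
$a=a_{0}^{K}$ and $b=b_{0}^{K}$. Then $F(\bx)\in(\bx)^{t}M\cap N$. By
$(ii)$, $F(\bx)=G(\bx)$ for some $G\in N_{1}[\bX]_{t}$. By
Lemmas~\ref{hull} and \ref{kronecker}(3), the coefficients of
$(F-G)(\bff)$ lie in $\fm^{L}\wh{M}\cap M=\fm^{L}M$. Let $m'_{j}\in
N_{1}$ be the coefficient of $X_{0}^{t-1}X_{j}$ in $G$. Looking at the
coefficient of $z_{i}$, we find that
\[
\nu_{i}-\sum_{j}\alpha_{ij}m'_{j}\in\fm^{L}M\quad\mbox{for all }i.
\]
So $(\nu_{i})\in M^{k}$ lies in the image of
$(\alpha_{ij}):N_{1}^{g}\to M^{k}$ modulo $\fm^{L}M^{k}$, for every
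$L$. By Krull's theorem we can choose $m'_{j}\in N_{1}$ with
$\nu_{i}=\sum_{j}\alpha_{ij}m'_{j}$ for all $i$. Then
$\pi(m_{j})\mapsto m_{j}-m'_{j}$ defines a homomorphism $\sigma:Q\to
M$. The map $\rho={\rm id}_{M}-\sigma\pi$ sends $m_{j}$ to $m'_{j}$, so
$\rho(M)\subset N_{1}$. Moreover $\sigma\pi(N_{1})=\sigma(D(Q))\subset
D(M)=0$. Thus $\rho$ is a retraction onto $N_{1}$. \qed

\begin{Corollary}
Let $A$ be as in Theorem~\ref{modules}. Suppose that neither $M$ nor
$M/N$ has an associated prime $\fp$ with $\dim A/\fp\leq 1$. Then
$N\subset M$ has a uniform Artin-Rees number for the set of all ideals
if and only if $N$ is a direct summand of $M$.
\end{Corollary}

\section{Uniform Artin-Rees numbers for prime ideals}\label{spec}

The counterexample of O'Carroll and Planas-Vilanova \cite{op} uses
ideals of space curves. We also use primes of height two, obtained by
moving a Hilbert-Burch matrix without changing it modulo $\fa$.

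\begin{Theorem}\label{primes}
Let $A$ be a Cohen-Macaulay domain, finitely generated over an
algebraically closed field, and let $\fa\neq 0$ be an ideal. Then
$\fa\subset A$ has a uniform Artin-Rees number for the set of prime
ideals if and only if $\dim A/\fa\leq 1$.
\end{Theorem}

\demo Sufficiency is Theorem~\ref{dimone}. Suppose that $\dim A/\fa\geq
2$, so that $d=\dim A\geq 3$, and let $n\geq 2$. We will find a prime
$P$ with $\rt(P;A)=1$ and $\rt(P;A/\fa)\geq n$. Then $s(\fa,A;P)\geq n$
by (\ref{srt}).

Choose $0\neq y\in\fa$, a prime $\fp\supset\fa$ with $\dim A/\fp\geq
2$, and a maximal ideal $\fm\supset\fp$. By prime avoidance there are
$a,b\in\fm$ which are part of a system of parameters of $(A/\fp)_{\fm}$
and satisfy ${\rm ht}(y,a,b)=3$. Let $V\subset A$ be a
finite-dimensional vector space containing $1$ and a set of algebra
generators of $A$. Let $P$ be the ideal of maximal minors of
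\[
\varphi=\left(\begin{array}{ccc}a&b&0\\
0&a^{n-1}&b^{n-1}\end{array}\right)+y\psi,
\]
where $\psi$ is a $2\times 3$ matrix with entries in $V$, to be chosen
below.

Modulo $y$, the minors are $a^{n},ab^{n-1},b^{n}$. For $j<n$, the
monomials of degree $j$ in these three elements are distinct monomials
in $a,b$. Since $a,b$ are analytically independent in $(A/\fp)_{\fm}$,
every equation of degree less than $n$ over $A/\fa$ has its
coefficients in $\fm$. The equation $X_{2}^{n}-X_{1}X_{3}^{n-1}$ does
not. Hence $\rt(P;A/\fa)\geq n$.

Let $U={\rm Spec}\,A_{y}$ and let $\Gamma\subset U\times\mathbb{P}^{1}$
be defined by the three equations
\[
y^{-1}(\lambda_{1}\varphi_{1j}+\lambda_{2}\varphi_{2j})=0,\qquad
j=1,2,3,
\]
where $\lambda_{1},\lambda_{2}$ are coordinates on $\mathbb{P}^{1}$. As
the $j$-th column of $\psi$ varies, the $j$-th equation runs, up to
scalars, through a dense open part of a linear system containing
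$\lambda_{1}V+\lambda_{2}V$. Such a system embeds
$U\times\mathbb{P}^{1}$ in a projective space. A general hyperplane
section of an integral quasi-projective variety of dimension at least
two is integral (Bertini's theorem, see \cite{jouanolou},
Th\'eor\`eme~6.3). Choosing the columns one after another, we may thus
suppose that $\Gamma$ is integral of dimension $d-2$.

The image of $\Gamma$ in $U$ is $V(P)\cap U$, and $V(P,y)=V(a,b,y)$ has
dimension $d-3$. So $P$ is a proper ideal of height at least two. By
the Hilbert-Burch theorem it is perfect of height two, and the rows of
$\varphi$ generate its syzygies. As $A$ is Cohen-Macaulay, $P$ is
unmixed. Hence it has only one associated prime $\fq$, the image of the
generic point of $\Gamma$. Since $\dim\Gamma=\dim V(P)$, the fiber over
$\fq$ is finite, so some entry of $\varphi$ is a unit near $\fq$. There,
row and column operations turn $\varphi$ into a matrix with rows
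$(1,0,0)$ and $(0,g,h)$. Then $P=(g,h)$, and $\Gamma\to{\rm
Spec}\,A/P$ is an isomorphism near $\fq$. Thus $A/P$ is generically
reduced, and $P$ is prime.

Finally, the symmetric algebra ${\bf S}(P)$ is the quotient of
$A[X_{1},X_{2},X_{3}]$ by two linear forms. Its fibers have dimension
$1$, $2$ and $3$ over the loci where $\varphi$ has rank $2$, $1$ and
$0$. These loci have dimensions $d$, $d-2$ and at most $d-3$. So
$\dim{\bf S}(P)=d+1$ and $\dim{\bf S}(P)/P{\bf S}(P)\leq d$. It follows
that the two forms are a regular sequence, that ${\bf S}(P)$ is
unmixed, and that none of its associated primes contains $P$. The
kernel of the map from ${\bf S}(P)$ to the Rees algebra is killed by a
power of $P$, so it is zero. Hence $\rt(P;A)=1$. \qed

\section{Relation type of two-generated ideals}\label{rtsec}

We first bound the degrees of syzygies over a base of dimension one.
Over valuation rings, bounds of this kind are known in any number of
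variables (see Aschenbrenner \cite{aschenbrenner}). In two variables
there is a short direct proof. Graded modules in this section are
finitely generated and nonnegatively graded. Observe that a graded
$A[X,Y]$-module $F$ is generated in degrees at most $\delta$ if and
only if $F_{n}=XF_{n-1}+YF_{n-1}$ for all $n>\delta$. This condition
does not refer to $A$.

\begin{Proposition}\label{kernel}
Let $A$ be an excellent ring and let $C$ be a finitely generated
$A$-module of dimension at most one. There is an integer $\beta\geq 1$
with the following property. If $F$ is a graded $A[X,Y]$-module
generated in degrees at most $\delta$, where $\delta\geq 1$, then the
kernel of any graded homomorphism $\phi:F\to C[X,Y]$ is generated in
degrees at most $\beta\delta$.
\end{Proposition}

\demo Call such a $\beta$ a {\em bound} for $C$. We make two remarks.
First, if $0\to C'\to C\to C''\to 0$ is exact and $\beta',\beta''$ are
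bounds for $C',C''$, then $\beta'\beta''$ is a bound for $C$. Indeed,
$\phi$ maps the kernel of $F\to C''[X,Y]$ into $C'[X,Y]$. Secondly, if
$\fb C=0$, a bound over $A/\fb$ is a bound over $A$, because $\fb F$ is
contained in $\ker\phi$ and is generated in degrees at most $\delta$.

Suppose that $C=A=V$ is a field or a discrete valuation ring. We claim
that $2$ is a bound. Let $J=\phi(F)$, which we may suppose nonzero.
Dividing $\phi$ by a power of a uniformizer, we may assume that $J$
contains a form $f$ of degree $e\leq\delta$ with a unit coefficient.
After a faithfully flat extension of $V$ with infinite residue field
and a linear change of variables, we may take $f$ monic in $Y$. Then
$B=V[X,Y]/(f)$ is free over $V[X]$ with basis $1,Y,\ldots,Y^{e-1}$. So
$JB$ is generated over $V[X]$ in degrees at most $2\delta-1$. That is,
$(JB)_{n+1}=X(JB)_{n}$ for $n\geq 2\delta-1$. Since multiplication by
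$X$ is injective on $B$,
\[
(J:X)_{n}=J_{n}\quad\mbox{for }n\geq 2\delta-1.
\]
Now take an element of $\ker\phi$ of degree $n>2\delta$ and write it as
$Xu+Yv$, with $u,v\in F_{n-1}$. Then $\phi(u)=Yg$ and $\phi(v)=-Xg$ for
some form $g$ of degree $n-2$. By the last display, $g=\phi(w)$ for
some $w\in F_{n-2}$. Hence $Xu+Yv=X(u-Yw)+Y(v+Xw)$ lies in
$(X,Y)\ker\phi$. This proves the claim.

A complete local domain of dimension one is a finite free module over a
discrete valuation ring, by Cohen's structure theorem. So it has a
bound as a module over itself, by the claim and the first remark. Using
a prime filtration and both remarks, the proposition follows for
complete local rings. By faithful flatness it follows for all local
rings.

In general, a prime filtration reduces us to the case where $C=A$ is an
excellent domain of dimension at most one. All but finitely many of its
localizations at maximal ideals are regular, and these have the bound
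$2$. The remaining ones also have bounds. The largest of all these
numbers is a bound for $C$. \qed

For $T=B$, the next lemma is the well-known fact that two-generated
ideals of a normal domain are of linear type (see Costa \cite{costa}).

\begin{Lemma}\label{normal}
Let $B$ be a normal domain, $T$ a finitely generated reflexive
$B$-module and $x,y\in B$. Then $Z(x,y;T)$ is generated in degree one.
\end{Lemma}

\demo This is clear if $x=y=0$. Otherwise, let $K$ be the quotient
field of $B$ and let $F\in Z_{n}(x,y;T)$, $n\geq 1$. Then $F=(yX-xY)G$,
where $G$ has coefficients in $T\otimes K$. Let $g$ be one of them. If
$\fq$ is a prime of height one, then $T_{\fq}$ is free over the
discrete valuation ring $B_{\fq}$, and Gauss's lemma gives $xg,yg\in
T_{\fq}$. Since $T$ is reflexive, $xg,yg\in T$. So $(yX-xY)g\in
Z_{1}(x,y;T)$, and $F$ is a combination of these linear forms. \qed

\begin{Theorem}\label{rttwo}
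Let $A$ be an excellent ring, $Q$ a finitely generated $A$-module and
$R=A/{\rm Ann}(Q)$. Suppose that, for every prime $\fp$ of $R$ with
$\dim R/\fp\geq 2$, the ring $R_{\fp}$ is a normal domain and $Q_{\fp}$
is a reflexive $R_{\fp}$-module. Then $\rt(I;Q)$ is bounded on the set
of two-generated ideals. Consequently, every pair $N\subset M$ with
$M/N\cong Q$ has a uniform Artin-Rees number for that set.
\end{Theorem}

\demo Let $\fp_{1},\ldots,\fp_{r}$ be the minimal primes of $R$. Let
$B_{i}$ be the integral closure of $R/\fp_{i}$, which is a finite
$A$-module, and let $Q_{i}$ be the double dual of $Q\otimes B_{i}$ over
$B_{i}$. By hypothesis, the natural map $Q\to Q_{1}\oplus\ldots\oplus
Q_{r}$ is an isomorphism at every prime $\fp$ with $\dim R/\fp\geq 2$.
So its kernel $H$ and its cokernel have dimension at most one. Let
$\fb={\rm Ann}(H)$. By the Artin-Rees Lemma, $\fb^{j}Q\cap H=0$ for
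some $j\geq 1$. Put $Q_{0}=Q/\fb^{j}Q$. We get an exact sequence
\[
0\to Q\to\widetilde{Q}=Q_{0}\oplus Q_{1}\oplus\ldots\oplus Q_{r}\to
C\to 0,
\]
in which $Q_{0}$ and $C$ have dimension at most one. By
Theorem~\ref{dimone} and Lemma~\ref{normal}, there is $\delta\geq 1$
such that $Z(x,y;\widetilde{Q})$ is generated in degrees at most
$\delta$ for all $x,y\in A$. Now
\[
Z(x,y;Q)=\ker\big(Z(x,y;\widetilde{Q})\to C[X,Y]\big).
\]
By Proposition~\ref{kernel}, $\rt((x,y);Q)\leq\beta\delta$, where
$\beta$ depends only on $C$. The last assertion follows from
(\ref{srt}). \qed

\section{Uniform Artin-Rees numbers for two-generated
ideals}\label{twosec}

Proposition~\ref{kernel} has no analogue over a base of dimension two.
This failure goes back to Soublin's coherent ring whose polynomial ring
is not coherent \cite{soublin}. The next lemma shows how a nilpotent
element carries it into the equations of a two-generated ideal.

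\begin{Lemma}\label{nil}
Let $B$ be an $A$-algebra, let $a,b\in A$ and let $\varepsilon\in B$
with $\varepsilon^{2}=0$. For $n\geq 2$, set $x=a^{n+1}$ and
$y=a^{n}b+\varepsilon b^{n}$ in $B$.
\begin{itemize}
\item[(1)] $\varepsilon b^{n-j}\in W_{j}(x,y;B)$ for $2\leq j\leq n$.
In particular, $\varepsilon\in W_{n}(x,y;B)$.
\item[(2)] Suppose that $B$ is contained in an $A$-module $T'$ on which
$a,b$ and $b^{n},a$ are regular sequences. Then
$W_{j}(x,y;B)\subset(a,b^{n-j})T'$ for $1\leq j\leq n$.
\end{itemize}
\end{Lemma}

\demo We have $bx-ay=-\varepsilon ab^{n}$ and $\varepsilon
y^{j}=\varepsilon a^{nj}b^{j}$. Hence the form
\[
a^{n-j}(bX-aY)X^{j-1}+\varepsilon b^{n-j}Y^{j}
\]
vanishes at $(x,y)$. This proves (1). For (2), suppose that
$\sum_{i=0}^{j}t_{i}x^{j-i}y^{i}=0$, with $t_{i}\in B$. Reducing modulo
$b^{n}B$ gives $a^{nj}\sum t_{i}a^{j-i}b^{i}\in b^{n}T'$. So $\sum
t_{i}a^{j-i}b^{i}=b^{n}t'$ for some $t'\in T'$. Then
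$b^{j}(t_{j}-b^{n-j}t')\in aT'$, and therefore $t_{j}-b^{n-j}t'\in
aT'$. \qed

\begin{Example}\label{double}{\rm
Let $k$ be a field, let $A$ be $k[a,b,z]$ or $k\lbrack\!\lbrack
a,b,z\rbrack\!\rbrack$, and let $\fa=(z^{2})$. The two-generated ideals
$I_{n}=(a^{n+1},a^{n}b+zb^{n})$ satisfy
\[
I_{n}^{j}\cap\fa\neq I_{n}(I_{n}^{j-1}\cap\fa)\quad\mbox{for all }2\leq
j\leq n.
\]}
\end{Example}

\demo Let $x,y$ be the two generators, and apply Lemma~\ref{nil} with
$B=T'=A/\fa$. Then $zb^{n-j}\in W_{j}(x,y;B)$ and
$W_{j-1}(x,y;B)\subset(a,b^{n-j+1})B$. Also $W_{j}(x,y;A)\subset aA$,
since the prime ideal $aA$ contains $x$ but not $y$. As
$zb^{n-j}\notin(a,b^{n-j+1})B$, equality (\ref{W}) fails for the pair
of degrees $j$ and $j-1$. \qed

\begin{Remark}{\rm
In this example $I_{n}$ is $A/\fa$-regular, and $A/\fa$ has integral
degree two in the sense of \cite{gp}. Indeed, an element of its
integral closure has the form $r+cz$, with $r\in A$ and $c$ in the
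total quotient ring, and is a root of $(X-r)^{2}$. So the term $\fm
I^{n}\cap\fa$ in \cite{gp}, Theorem~8.6, is necessary. The example also
shows that the number of degrees occurring in a minimal system of
equations, which is the sifted type of Gimenez and Planas-Vilanova
\cite{gip}, is unbounded on the two-generated ideals of a fixed ring.}
\end{Remark}

In the next two proofs we use again that, over an excellent local ring,
$D(T)=0$ implies $D(\wh{T})=0$.

\begin{Theorem}\label{two}
Let $A$ be an excellent ring. The following conditions are equivalent:
\begin{itemize}
\item[$(i)$] Every pair of finitely generated $A$-modules has a uniform
Artin-Rees number for the set of two-generated ideals.
\item[$(ii)$] For every finitely generated $A$-module $Q$, the relation
type $\rt(I;Q)$ is bounded on the set of two-generated ideals.
\item[$(iii)$] $\dim A\leq 2$, and $A_{\fp}$ is a field for every prime
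$\fp$ with $\dim A/\fp=2$.
\end{itemize}
\end{Theorem}

\demo Theorem~\ref{rttwo} gives $(iii)\Rightarrow(ii)$, and (\ref{srt})
gives $(ii)\Rightarrow(i)$.

Suppose that $(i)$ holds and $(iii)$ fails. Then there is a prime $\fp$
with $\dim A/\fp\geq 2$ such that $A_{\fp}$ is not a field. Thus
$\fp^{(2)}\neq\fp$. Condition $(i)$ passes to quotients and to
localizations. Replacing $A$ by a localization of $A/\fp^{(2)}$, we may
suppose that $(A,\fm)$ is local of dimension at least two, that
$\Ass(A)=\{\fp\}$, and that $\fp\neq 0=\fp^{2}$.

Take $0\neq\varepsilon_{0}\in\fp$. By Krull's theorem there is
$c\in\fm\setminus\fp$ with $\varepsilon_{0}\notin cA$. Put
$\varepsilon=\varepsilon_{0}/c$ and $B=A+A\varepsilon\subset A_{\fp}$.
Then $B$ is a ring, $\varepsilon^{2}=0$, $\varepsilon\notin A$ and $\fp
B=\fp$. Let $\pi:A^{2}\to B$ be the surjection given by
$1,\varepsilon$, and let $s$ be a uniform number for $\ker\pi\subset
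A^{2}$.

Choose a pair $a_{0},b$ admissible for both $\wh{B}$ and $\wh{A/\fp}$,
and let $T'$ and $T''$ be the corresponding modules of
Lemma~\ref{hull}. Given $L\geq 1$, take $K$ as in that lemma for both
modules. Put $a=a_{0}^{K}$ and $n=s+K$, and let $x,y\in B$ be as in
Lemma~\ref{nil}. Then $cx,cy\in A$. Since $c$ is $B$-regular, the pairs
$x,y$ and $cx,cy$ have the same equations on $B$. By Lemma~\ref{nil}(1)
and (\ref{W}),
\[
\varepsilon\in W_{n}(x,y;B)=W_{n}(cx,cy;A)B+W_{s}(x,y;B).
\]
By Lemma~\ref{nil}(2), the last summand is contained in
$(a,b^{K})T'\cap B\subset\fm^{L}B$. In the domain $A/\fp$, the pair
$cx,cy$ is the pair $a,b$ multiplied by the nonzero element $ca^{n}$.
So the image in $A/\fp$ of any $t\in W_{n}(cx,cy;A)$ satisfies
$tb^{n}\in a(A/\fp)$. This image therefore lies in $aT''$, and hence in
$\fm^{L}(A/\fp)$. Altogether,
\[
\varepsilon\in\fp B+\fm^{L}B=\fp+\fm^{L}B.
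\]
As $L$ is arbitrary, $\varepsilon\in\fp\subset A$, a contradiction.
\qed

For a single ideal of a domain we have the following criterion.

\begin{Theorem}\label{twoideals}
Let $A$ be an excellent domain and let $\fa$ be an ideal of $A$. If
$\fa\subset A$ has a uniform Artin-Rees number for the set of
two-generated ideals, then $\fa A_{\fp}=\fp A_{\fp}$ for every minimal
prime $\fp$ of $\fa$ with $\dim A/\fp\geq 2$. The converse holds if
$\dim A/\fa\leq 2$.
\end{Theorem}

\demo The converse is a case of Theorem~\ref{rttwo}. Let $s$ be a
uniform number, and suppose that $\fa A_{\fp}\neq\fp A_{\fp}$ for some
$\fp$ as in the statement. After localizing, we may take $(A,\fm)$
local, still with $\dim A/\fp\geq 2$. Let $\fq=\fa A_{\fp}\cap A$ and
$B=A/\fq$. Choose $h\notin\fp$ with $h\fq\subset\fa$, so that
$(\fa:h^{j})=\fq$ for all $j\geq 1$. Choose also
$\varepsilon\in\fp\setminus\fq$ with $\varepsilon^{2}\in\fq$.

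Take $b\in\fm\setminus\fp$. There is $a_{0}\in\fm$ such that $a_{0},b$
is admissible for $\wh{B}$ and $a_{0},\varepsilon b$ is admissible for
$\wh{A}$. Let $T'\supset\wh{B}$ and $T''\supset\wh{A}$ be as in
Lemma~\ref{hull}. Given $L\geq 1$, take $K$ as in that lemma for both
modules. Put $a=a_{0}^{K}$, $n=s+K$, $x=a^{n+1}$ and
$y=a^{n}b+\varepsilon b^{n}$.

For $j\geq 1$, the module $W_{j}(hx,hy;A/\fa)$ is the inverse image of
$W_{j}(x,y;B)$, and $W_{j}(hx,hy;A)=W_{j}(x,y;A)$. Apply (\ref{W}) to
the ideal $(hx,hy)$ and project to $B$. With Lemma~\ref{nil}(1), this
gives
\[
\varepsilon\in W_{n}(x,y;B)=W_{n}(x,y;A)B+W_{s}(x,y;B).
\]
By Lemma~\ref{nil}(2), $W_{s}(x,y;B)\subset\fm^{L}B$. If $t\in
W_{n}(x,y;A)$, then $t(\varepsilon b^{n})^{n}\in aA$. Since
$\varepsilon b$ is regular on $T''/aT''$, we get $t\in aT''\cap
A\subset\fm^{L}$. Thus the image of $\varepsilon$ lies in $\fm^{L}B$
for all $L$. This contradicts $\varepsilon\notin\fq$. \qed

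Our last example shows that in dimension three it is not enough for
$\fa$ to be prime. The non-normal locus of $A/\fa$ is a plane, so the
dimension condition in Theorem~\ref{rttwo} cannot be weakened.

\begin{Example}\label{threefold}{\rm
Let $k$ be a field, $A=k[a,b,u,v]$ and $\fa=(u^{4}-v^{3})$. For $n\geq
2$, the ideal $I_{n}=(au^{2}+a^{n}v^{2},\,bu^{2}+b^{n}uv)$ satisfies
$s(\fa,A;I_{n})\geq n$.}
\end{Example}

\demo By Lemma~\ref{normal} and (\ref{srt}), it suffices to prove that
$\rt(I_{n};R)\geq n$, where $R=A/\fa$. Identify $R$ with
$k[a,b,t^{3},t^{4}]$, that is, with the set of polynomials in
$k[a,b,t]$ having no terms in $t$, $t^{2}$ or $t^{5}$. The generators
of $I_{n}$ become $t^{6}(a+a^{n}t^{2})$ and $t^{6}(b+b^{n}t)$. The two
factors in parentheses are coprime. So the equations over $k[a,b,t]$
are the multiples of
\[
\ell=(bX-aY)+b^{n}Xt-a^{n}Yt^{2}.
\]
The equations over $R$ are therefore the products $\ell G$, with
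$G=\sum G_{i}t^{i}$ and $G_{i}\in k[a,b][X,Y]$, in which the
coefficients of $t$, $t^{2}$ and $t^{5}$ vanish. The first two
conditions involve only $G_{0},G_{1},G_{2}$. The third one is
\[
(bX-aY)G_{5}+b^{n}XG_{4}-a^{n}YG_{3}=0.
\]
Hence the module $\Sigma$ of its solutions $(G_{3},G_{4},G_{5})$ is a
direct summand, over $k[a,b][X,Y]$, of the module of equations, with
degrees shifted by one. It remains to see that $\Sigma_{n-1}\neq
X\Sigma_{n-2}+Y\Sigma_{n-2}$.

Since $bX-aY$ divides $b^{n}X^{n}-a^{n}Y^{n}$, there is a solution with
$G_{3}=Y^{n-1}$ and $G_{4}=X^{n-1}$. On the other hand, take a solution
of degree $n-2$ and substitute $X=a$, $Y=b$. We get
$b^{n-1}G_{4}(a,b)=a^{n-1}G_{3}(a,b)$, so $b^{n-1}$ divides
$G_{3}(a,b)$. It follows that the coefficient of $Y^{n-2}$ in $G_{3}$
lies in $(a,b)$. Thus the solution with $G_{3}=Y^{n-1}$ is not in
$X\Sigma_{n-2}+Y\Sigma_{n-2}$. \qed

\end{document}
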